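\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\GG}{\mathbf G}
\newcommand{\UU}{\mathbf U}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\Hc}{\mathscr H}
\newcommand{\OOO}{\mathscr O}
\newcommand{\R}{\mathscr R}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gac}{\Gamma^{\rm c}}
\newcommand{\Gam}{\Gamma^{\rm m}}
\newcommand{\wh}{\widehat}
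\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\bs}{\backslash}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ov}{\operatorname{Ov}}

\title{Common perpendiculars of a given length\\
in noncongruence hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the common perpendiculars of one given length from a cusp to a cusp, a rational point or a rational hyperplane, in arithmetic real hyperbolic orbifolds of dimension at least $4$. No congruence assumption is made. We prove that, up to a power saving error term, their number and their distribution are governed by a subgroup of index at most $2$ in the congruence closure, defined by the metaplectic cover. We deduce a local-global principle, and versions without averaging of the generalised Mertens formula and of the counting of binary Hamiltonian forms. In dimension $4$, we show that the metaplectic correction cannot be omitted.
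\end{abstract}

\section{Introduction}

Parkkonen and Paulin \cite{PP14} count the Farey points, quadratic irrationals and binary forms of complexity at most $s$ in an orbit of a finite index subgroup of a modular, Bianchi or Hamilton-Bianchi group. Their tool, the counting of common perpendiculars \cite{PP17}, applies to noncongruence subgroups as well. When the complexity is an integer, such a result gives the average order of an arithmetic function, as Mertens' formula does for Euler's function. This paper is about the individual values of these functions, in every dimension $n\geq 4$.

Let $(V,\ps{\cdot,\cdot})$ be a rational quadratic space of signature $(n,1)$, and $q(x)=\ps{x,x}$. Let $\GG=\Spin(V)$ and let $\Ga$ be an arithmetic subgroup of $\GG(\QQ)$. Up to commensurability, every nonuniform arithmetic lattice of the real hyperbolic space $\HH^n_\RR$ arises in this way. Fix a $\Ga$-invariant integral lattice $L$ in $V$ and nonzero vectors $v,w\in L$ with $q(w)=0$. Stabilisers are denoted by subscripts.

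A nonzero vector $x$ defines a subset $D_x$ of $\HH^n_\RR$: a point if $q(x)<0$, a hyperplane if $q(x)>0$, and the horoball $\{z:|\ps{z,x}|\leq 1\}$ if $q(x)=0$. If $q(x)=q(v)$ and $\ps{x,w}=N$ is large, the common perpendicular from $D_w$ to $D_x$ has length $\ln N$, up to an additive constant. We denote its origin by $o(x)\in\partial D_w$. With $\Lambda$ the lattice of unipotent elements of $\Ga_w$, let
$$
r_{\Ga,v}(N)=\card\;\Lambda\bs\{x\in\Ga v\;:\;\ps{x,w}=N\}\,.
$$

The average order of $r_{\Ga,v}(N)$ is a multiple of $N^{n-2}$. Cumulative counting says nothing about a single $N$, since even the spectral error term $s^{n-2+2/(n+1)}$ of \cite{LP82} exceeds $s^{n-2}$. The classical theory of quadratic forms only sees the {\it congruence closure} $\Gac$ of $\Ga$, the smallest congruence subgroup containing $\Ga$, and $[\Gac:\Ga]$ can be arbitrarily large by \cite{Mil76}. In Subsection \ref{ss:meta}, we use the metaplectic double cover of $\GG$ to define the {\it metaplectic closure} $\Gam$ of $\Ga$. It satisfies
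$$
\Ga\subset\Gam\subset\Gac\quad\text{and}\quad[\Gac:\Gam]\leq 2\,.
$$
Our main result is that the passage from $\Gam$ to $\Ga$ only multiplies by a constant the distribution of the common perpendiculars of each length.

\begin{theo}\label{theo:main}
Assume that $n\geq 4$. There exists $\kappa>0$ such that, for every Lipschitz function $\psi$ with compact support on $\partial D_w$, as $N\to+\infty$,
$$
\sum_{x\in\Ga v\,:\;\ps{x,w}=N}\psi(o(x))\;=\;
\frac{[\Gam_v:\Ga_v]}{[\Gam:\Ga]}
\sum_{x\in\Gam v\,:\;\ps{x,w}=N}\psi(o(x))\;+\;\bigO_\psi(N^{n-2-\kappa})\,.
$$
\end{theo}

When $D_v$ is a hyperplane, the main term is a product of local densities. Say that $N$ is {\it admissible} if, modulo every positive integer, it is congruent to some $\ps{\gamma v,w}$ with $\gamma\in\Ga$. Let $K$ be the closure of $\Ga$ in the finite adelic group $\GG(\Af)$, let $\mu_K$ be its Haar probability measure, and let
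$$
\mathfrak S(N)=\lim_{j\to+\infty}\;j!\;\mu_K\{k\in K\;:\;\ps{kv,w}\equiv N \bmod j!\}\,.
$$

\begin{coro}\label{coro:locglob}
Assume that $n\geq 4$ and $q(v)>0$. There exist $c,\kappa>0$ such that, as $N\to+\infty$,
$$
r_{\Ga,v}(N)=c\;\mathfrak S(N)\,N^{n-2}+\bigO(N^{n-2-\kappa})\,.
$$
Every large enough admissible integer is equal to $\ps{\gamma v,w}$ for some $\gamma\in\Ga$.
\end{coro}

The case $n=5$ contains the quaternionic setting of \cite{PP14}. Let $\OOO$ be a maximal order in a definite quaternion algebra over $\QQ$, seen inside Hamilton's algebra $\HH$. We write a binary Hamiltonian form as $f(\xi,\eta)=a(f)\,{\tt N}(\xi)+{\tt Tr}(\ov\xi\,b(f)\,\eta)+c(f)\,{\tt N}(\eta)$.

\begin{coro}\label{coro:ham}
Let $\Ga$ be any finite index subgroup of $\SL_2(\OOO)$ and let $f$ be a nonzero binary Hamiltonian form, integral over $\OOO$. There exists $\kappa>0$ such that, for every Lipschitz function $\psi$ with compact support on $\HH$,
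$$
\sum_{\substack{f'\in\Ga\cdot f\\ a(f')=N}}\psi\Big(\frac{b(f')}{N}\Big)=
\frac{[\Gam_f:\Ga_f]}{[\Gam:\Ga]}
\sum_{\substack{f'\in\Gam\cdot f\\ a(f')=N}}\psi\Big(\frac{b(f')}{N}\Big)+\bigO_\psi(N^{3-\kappa})\,.
$$
If $f$ is indefinite, then every large enough admissible integer is a value of $f$ on the orbit $\Ga(1,0)$.
\end{coro}

For $f(\xi,\eta)={\tt N}(\eta)$, the points $b(f')/N$ are quaternionic Farey points whose denominator has reduced norm exactly $N$. This case concerns the individual terms of the generalised Mertens formula.

One cannot replace $\Gam$ by $\Gac$ in Theorem \ref{theo:main}.

\begin{theo}\label{theo:bias}
For $n=4$, there exist $\Ga$ of index $2$ in $\Gac$, isotropic vectors $v,w$ and infinitely many $N$ such that
$$
r_{\Gac,v}(N)\gg N^2\quad\text{and}\quad r_{\Ga,v}(N)\ll N^{7/4}\,.
$$
\end{theo}

For the equidistribution of rational points with a single denominator in the congruence case, see for instance \cite{EMSS16}. The local-global principle for Soddy sphere packings \cite{Kon19} is proved by finding a congruence group inside the symmetry group. For thin groups, the circle method gives almost every admissible integer, see \cite{BK14,FSZ19}. Theorem \ref{theo:bias} comes from the analogue of Kubota's symbol \cite{Kub66}, and is akin to the reciprocity obstructions of \cite{HKRS24,RS25}. Apart from this example, we do not compare $\Gam$ with $\Gac$ when $q(v)\leq 0$. Our proof does not apply when $n\leq 3$, and we refer to \cite{Cusp26} for conjectures in the case $n=2$.

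\medskip
The proof of Theorem \ref{theo:main} goes as follows. As in the bilinear estimates of Bourgain and Kontorovich, we cut each common perpendicular into two pieces, so that it becomes an edge of a bipartite graph. A version of Linnik's basic lemma (see \cite{EMV13}) bounds the number of quadrilaterals, and shows that this graph has few large eigenvalues. As in \cite{SX91}, it remains to show that a failure of the theorem would create many of them. We use Hecke translates, which move the noncongruence part of a function (compare with the work of Thompson, Serre and Berger \cite{Tho89,Ber94} on the modular group). Single translates are too few to pay for the level that they introduce. Products of $k$ translates are much more numerous and have the same level. The main new ingredient, Proposition \ref{prop:gap}, is a uniform spectral gap for such products.

Section \ref{sect:kernel} is devoted to the congruence kernel and to this spectral gap, and Section \ref{sect:bilinear} to the bilinear estimate. We prove Theorem \ref{theo:main} in Section \ref{sect:proof}, and the other three statements in Section \ref{sect:appli}. From now on $n\geq 4$ and $G=\GG(\RR)$. The letter $\epsilon$ denotes an arbitrarily small positive number, on which implied constants may depend.

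\section{The congruence kernel and spectral gaps}\label{sect:kernel}

\subsection{The metaplectic closure}\label{ss:meta}

Let $\wh G$ be the completion of $\GG(\QQ)$ for the topology in which the arithmetic subgroups form a basis of neighbourhoods of $1$. It is locally compact and unimodular, and there is an exact sequence
$$
1\longrightarrow C\longrightarrow\wh G\stackrel{\pi}{\longrightarrow}\GG(\Af)\longrightarrow 1\,,
$$
where the {\it congruence kernel} $C$ is profinite. The closure $\wh\Ga$ of $\Ga$ in $\wh G$ is compact and open, and $\wh\Ga\cap\GG(\QQ)=\Ga$. The group $\wh G$ acts on $V\otimes\Af$ through $\pi$.

A prime $p$ is {\it good} if it is odd, $L_p=L\otimes\ZZ_p$ is self-dual and $\GG$ splits over $\QQ_p$. There are infinitely many good primes. We write $G_p=\GG(\QQ_p)$, and $g_p$ for the $p$-component of $\pi(g)$. We use the following known facts (see the survey \cite{PR10}).

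\smallskip
(a) The $\{\infty,p\}$-arithmetic subgroups of $\GG(\QQ)$ are congruence subgroups, since $\GG$ is isotropic over $\QQ$ \cite{Rag86,PR96}.

(b) The group $C$ has exactly one nontrivial $\wh G$-invariant character $\chi$, and $\chi$ has order $2$. This is the computation of the metaplectic kernel \cite{PR96,Del96}, the Lie group $G$ being simply connected.

(c) For good $p$, the group $G_p$ has no proper finite index subgroup, and its proper open subgroups are compact \cite{Pra82}. The group $H^2(G_p,\RR/\ZZ)$ of its topological central extensions is finite cyclic, and restricts injectively to the subgroup $\SL_2(\QQ_p)$ of a long root \cite{Moo68}.

\smallskip
Let $C_0=\ker\chi$. The {\it metaplectic cover} of $\GG(\Af)$ is $\wt G=\wh G/C_0$. We have $\Gac=\GG(\QQ)\cap\wh\Ga C$, and we define
$$
\Gam=\GG(\QQ)\cap\wh\Ga C_0\,.
$$

Representations of $C$ are assumed to be continuous, unitary and finite dimensional. The formula $(g\tau)(c)=\tau(g^{-1}cg)$ defines an action of $\GG(\Af)$ on their isomorphism classes, with open stabilisers. An irreducible representation of $C$ is {\it mobile} if it is neither $1$ nor $\chi$.

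\begin{lemm}\label{lem:mobile}
Let $p$ be good. The stabiliser in $G_p$ of a mobile representation is compact, and the cover $\wt G$ does not split over $G_p$.
\end{lemm}

\dem Let $D$ be the intersection of the kernels of the irreducible representations of $C$ fixed by $G_p$. It is normal in $\wh G$ and contained in $C_0$. Let $H=\wh G/D$, $C'=C/D$, and let $H_p$ be the preimage of $G_p$ in $H$.

We claim that a closed normal subgroup $Z$ of $H$, contained in $H_p$ and mapping onto $G_p$, equals $H_p$. Indeed, $H/Z$ is an extension of $\GG(\Af)/G_p$ by a profinite group, in which $\GG(\QQ)$ has dense image. Its compact open subgroups pull back to $\{\infty,p\}$-arithmetic subgroups. By (a), the map $\GG(\QQ)\to H/Z$ extends to a continuous section of this extension. The image of this section is closed and dense, which proves the claim.

The group $C'$ is an inverse limit of finite groups on which $H_p$ acts. By (c), it acts on them by inner automorphisms. By compactness, the centraliser of $C'$ in $H_p$ maps onto $G_p$. The claim, applied to this centraliser and to the closure of $[H_p,H_p]$, shows that $H_p$ is a topologically perfect central extension of $G_p$. Hence $C'$ is finite, by (c). Since $\GG(\Af)$ has no proper open subgroup of finite index, it acts trivially on $C'$. Thus $D=C_0$ by (b). This proves the second assertion, and shows that no mobile representation is fixed by $G_p$. The first assertion follows from (c). \cqfd

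\subsection{Products of translates}

Consider the space
$$
\X=\GG(\QQ)\bs(G\times\wh G)\,,
$$
which is the inverse limit of the quotients of $G$ by all arithmetic subgroups of $\GG(\QQ)$. We normalise the Haar measures so that $\X$ has mass $1$. For a representation $\rho$ of $C$, let $\Hc_\rho$ be the space of $L^2$ maps $\xi$ from $\X$ to the space of $\rho$ such that $\xi(zc)=\rho(c)^{-1}\xi(z)$ for $c\in C$. The group $G$ acts unitarily on $\Hc_\rho$ by right translations. Fix a compact symmetric neighbourhood $Q$ of $1$ in $G$, and let
$$
\lambda(\rho)=\inf_{\xi\in\Hc_\rho,\;\|\xi\|=1}\;\int_Q\|g\xi-\xi\|^2\,dg\,.
$$
We have $\lambda(\rho\oplus\rho')=\min\{\lambda(\rho),\lambda(\rho')\}$ and $\lambda(\ov\rho)=\lambda(\rho)$. Right translation by $g\in\wh G$ is a $G$-equivariant isometry from $\Hc_\rho$ onto $\Hc_{g\rho}$, so that $\lambda(g\rho)=\lambda(\rho)$.

\begin{lemm}\label{lem:tau}
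The group $G$ has no almost invariant vectors in the orthogonal of the constants in $L^2(\X/C)$. If $\tau$ is irreducible and nontrivial, then $\lambda(\tau)>0$.
\end{lemm}

\dem The first assertion is the uniform spectral gap for congruence subgroups \cite{BS91}. Let $W$ be a compact open subgroup of $\wh G$ with $\tau$ trivial on $W\cap C$, and $\Ga_1=W\cap\GG(\QQ)$. Then $\X/(W\cap C)$ is the inverse limit of the spaces $(\Ga_1\cap\Ga(j!))\bs G$, where $\Ga(j!)$ is the principal congruence subgroup of level $j!$. A uniform spectral gap for a chain of finite index subgroups is Lubotzky's property $(\tau)$ \cite[Chap.~4]{Lub94}. This property is preserved by intersection with a fixed finite index subgroup, by a theorem of Shalom and Ab\'ert-Elek \cite{AE12}. The coordinates of the elements of $\Hc_\tau$ are functions on $\X/(W\cap C)$ with mean $0$, and the result follows. \cqfd

Let $p$ be good. An {\it Eichler pair} is a basis $E=(e,e')$ of a primitive sublattice of rank $2$ of $L_p$, with $q(e)=\ps{e,e'}=0$. It defines a unipotent one-parameter subgroup $(h_E(t))_{t\in\QQ_p}$ of $G_p$, acting by
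\begin{equation}\label{eq:eichler}
h_E(t)\,x=x+t\ps{x,e}\,e'-t\ps{x,e'}\,e-\tfrac12\,t^2q(e')\ps{x,e}\,e\,.
\end{equation}
For $|t|_p\geq 1$, the operator norm of $h_E(t)$ with respect to $L_p$ lies between $|t|_p$ and $|t|_p^2$. Choose an isotropic $e^*\in L_p$ with $\ps{e,e^*}=1$. For $\mu\in 1+p\ZZ_p$, let $d_E(\mu)\in G_p$ be the natural lift of the isometry which multiplies $e$ by $\mu$, multiplies $e^*$ by $\mu^{-1}$ and fixes their orthogonal. Then $d_E(\mu)h_E(t)d_E(\mu)^{-1}=h_E(\mu t)$, and $d_E(\mu)\to 1$ as $\mu\to 1$, uniformly in $E$.

\begin{prop}\label{prop:gap}
Let $\tau_1,\dots,\tau_k$ be irreducible representations of $C$, with $\tau_1$ mobile. There exist $R,\lambda_0>0$ such that
$$
\lambda\big(h_E(t_1)\tau_1\otimes\dots\otimes h_E(t_k)\tau_k\big)\geq\lambda_0
$$
for all Eichler pairs $E$ and all $t_1,\dots,t_k\in\QQ_p$ with $|t_s-t_1|_p\geq R$ for $s\geq 2$.
\end{prop}

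\dem We argue by induction on $k$, the case $k=1$ being Lemma \ref{lem:tau}. Suppose that the statement fails for some $k\geq 2$. There is a sequence of data $(E,t_1,\dots,t_k)$, whose index we omit, along which $\lambda$ tends to $0$ and $|t_s-t_1|_p\to+\infty$ for $s\geq 2$. After translating, extracting and reordering, we may assume that $t_1=0$ and that $|t_k|_p$ is the largest of the $|t_s|_p$. Write $h=h_E$ and
$$
\sigma=\bigotimes_{s<k}h(t_s)\tau_s\,,\qquad\rho=h(t_k)\tau_k\,,\qquad J=2\dim\tau_k\,.
$$

We first construct elements which fix $\rho$ and move the other factors by a bounded amount. By Lemma \ref{lem:mobile}, the set of $g\in G_p$ such that $g\tau_1\simeq\tau_1$ or $g\tau_1\simeq\chi\tau_1$ is compact. We may hence fix $c_1,\dots,c_J\in\QQ_p$, independently of $E$, such that no $h(c_i-c_j)$ with $i\neq j$ belongs to this set. Let
$$
d_i=h(t_k)\;d_E(1-c_i/t_k)\;h(-t_k)\qquad\text{and}\qquad c_{is}=c_i(1-t_s/t_k)\,.
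$$
Then $d_i\,h(t_s)=h(t_s)\,h(c_{is})\,d_E(1-c_i/t_k)$. The last factor tends to $1$, hence eventually fixes every $\tau_s$. Since $c_{ik}=0$, we have $d_i\rho\simeq\rho$. Furthermore $c_{i1}=c_i$, $|c_{is}|_p\leq|c_i|_p$, and
\begin{equation}\label{eq:diff}
d_i\sigma\otimes\ov{d_j\sigma}\;\simeq\;\bigotimes_{s<k}h(t_s)\big(h(c_{is})\tau_s\otimes\ov{h(c_{js})\tau_s}\,\big)\,.
\end{equation}

Let $\xi\in\Hc_{\sigma\otimes\rho}$ be an almost invariant sequence of unit vectors. The pointwise norm $|\xi|$ is almost invariant in $L^2(\X/C)$, hence tends to $1$ in $L^2$ by Lemma \ref{lem:tau}. Replacing $\xi$ by $\xi/\max\{1,|\xi|\}$, we may also assume that $|\xi|\leq 1$. Right translation by a lift of $d_i$ gives $\xi_i\in\Hc_{d_i\sigma\otimes\rho}$ with the same properties. We view $\xi_i(z)$ as a linear map with values in the space of $\rho$. The products $\xi_j^*\xi_i$ define elements of $\Hc_{d_i\sigma\otimes\ov{d_j\sigma}}$, which are almost invariant since the factors are bounded. For the Hilbert-Schmidt norms, we have pointwise
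$$
\sum_{i,j}|\xi_j^*\xi_i|^2=\Big|\sum_i\xi_i\xi_i^*\Big|^2\geq\frac1{\dim\rho}\Big(\sum_i|\xi_i|^2\Big)^2\,.
$$
The integral of the right hand side tends to $2J$, while the terms $i=j$ contribute at most $J$. Hence there exist $i\neq j$ such that $\lambda(d_i\sigma\otimes\ov{d_j\sigma})\to 0$ along a subsequence.

The elements $h(c_{is})$ stay in a compact set, so the representations between parentheses in Equation \eqref{eq:diff} belong to finitely many isomorphism classes. Extracting again, we find fixed irreducible constituents $\tau'_s$ of them such that $\lambda(\bigotimes_{s<k}h(t_s)\tau'_s)\to 0$. By the choice of $c_1,\dots,c_J$, the representation $\tau'_1$ is neither $1$ nor $\chi$. This contradicts the induction hypothesis. \cqfd

\section{A bilinear estimate}\label{sect:bilinear}

\subsection{Representations of quadratic lattices}

Let $T$ be a nondegenerate integral quadratic lattice over $\ZZ$ or $\ZZ_\ell$. Its {\it content} is the greatest common divisor of the entries of a Gram matrix. Let
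$$
\Ov_s(T)=\sum_{T'}\,[T':T]^{-s}\,,
$$
where $T'$ ranges over the integral lattices containing $T$ with finite index. Over $\ZZ$, we have $\Ov_s(T)=\prod_\ell\Ov_s(T_\ell)$, and the factor at $\ell$ is $1$ unless $\ell$ divides $\det T$. Removing a unimodular orthogonal summand does not change $\Ov_s$. We denote by $[a,b]$ the binary lattice with diagonal Gram matrix with entries $a,b$.

\begin{lemm}\label{lem:ov}
Let $T$ be such a lattice over $\ZZ_\ell$, with content $\ell^e$, and let $\nu=1+v_\ell(\det T)$. If $T$ has rank $2$, then $\Ov_0(T)\ll\nu^2\ell^{e/2}$ and $\Ov_1(T)\ll\nu^2$. If $T$ has rank $3$, then $\Ov_1(T)\ll\nu^3\ell^{e/2}$. The implied constants are absolute.
\end{lemm}

\dem Passing to a sublattice of bounded index if $\ell=2$, we may assume that $T$ has an orthogonal basis $e_1,\dots,e_r$ with $v_\ell(q(e_1))=e$. For $T'$ as above, let $T'_i$ be its intersection with the span of $e_1,\dots,e_i$. Then
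$$
T'_i=T'_{i-1}+\ZZ_\ell f_i\,,\qquad f_i=\ell^{-k_i}(e_i+z_i)\,,
$$
where $z_i\in T'_{i-1}$ is determined modulo $\ell^{k_i}T'_{i-1}$, and $[T':T]=\ell^{k_1+\dots+k_r}$. There are at most $\nu^r$ choices for $(k_1,\dots,k_r)$.

Let $i\geq 2$. Fix the coordinates of $z_i$ along $f_2,\dots,f_{i-1}$, and let $c\in\ZZ_\ell$ be its coordinate along $f_1$. Then $q(e_i+z_i)$ is a quadratic polynomial in $c$, whose leading coefficient $q(f_1)$ has valuation at most $e$. It must be divisible by $\ell^{2k_i}$, so $c$ lies within $\ell^{-k_i+e/2}$ of one of its two roots. Thus there are $\bigO(\ell^{(i-2)k_i}\min\{\ell^{k_i},\ell^{e/2}\})$ choices for $z_i$. The three bounds follow. \cqfd

Let now $T$ be an integral lattice over $\ZZ$ with signature $(r-1,1)$, where $2\leq r\leq 4$. Let $\R(T)$ be the number of isometric embeddings $T\to L$ modulo the stabiliser of $L$ in $\GG(\QQ)$, each orbit being weighted by the inverse of the order of its (finite) stabiliser. Then
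\begin{equation}\label{eq:siegel}
\R(T)\ll|\det T|^{\frac{n-r}2+\epsilon}\;\Ov_{n-r}(T)\,.
\end{equation}
Indeed, by Siegel's formula for indefinite forms \cite{Sie36}, the contribution of the primitive embeddings is $\bigO(|\det T|^{(n-r)/2}\prod_\ell\alpha_\ell^*)$, where the $\alpha^*_\ell$ are the primitive local densities. At a primitive embedding, the cokernel of the differential of the Gram map is killed by $2\det L$. By Hensel's lemma, $\alpha_\ell^*$ is therefore bounded in terms of $L$ only. If $\ell\nmid 2\det L\det T$, then $\alpha_\ell^*=1+\bigO(\ell^{-2})$, up to an additional factor $(1-\eta(\ell)/\ell)^{-1}$ when $r=n-1$, with $\eta$ an odd quadratic character of conductor $\bigO(|\det T|)$. Hence $\prod_\ell\alpha_\ell^*\ll|\det T|^\epsilon$. Summing over the possible primitive closures $T'$ of $T$ gives Equation \eqref{eq:siegel}.

\subsection{Cutting the common perpendiculars}\label{ss:cut}

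Let $N$ be a large integer. Let $\Y$ be the quotient by $\GG(\QQ)$ of the set of triples $(x,y,g)\in\GG(\QQ)v\times\GG(\QQ)w\times\wh G$ such that
$$
\ps{x,y}=N\,,\qquad g^{-1}x\in Kv\,,\qquad g^{-1}y\in Kw\,.
$$
We endow it with the measure induced by the counting and Haar measures. The vectors $x,y$ lie in the lattice $gL$ and have Gram determinant $-N^2$. By Equation \eqref{eq:siegel} and Lemma \ref{lem:ov},
\begin{equation}\label{eq:volY}
\Vol(\Y)\ll N^{n-2+\epsilon}\,.
\end{equation}

Fix real isotropic vectors $e_\pm$ with $e_+\in Gw$ and $\ps{e_+,e_-}=1$, and let $z_*\in\HH^n_\RR$ be the point defined by $e_+-e_-$. Define a Euclidean norm by $|se_++te_-+x|^2=s^2+t^2+q(x)$ for $x$ orthogonal to $e_\pm$, so that $|\ps{x,y}|\leq|x|\,|y|$ for all $x,y$. Given a parameter $P\in[1,N^{1/4}]$, let
$$
X=(PN)^{\frac1{n-1}}\qquad\text{and}\qquad Y=4N/X\,.
$$
Note that $X\leq N^{1/2}\leq Y$. For $z=(g_\infty,g)\in G\times\wh G$, let
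\begin{align*}
\A(z)&=\{x\in\GG(\QQ)v\;:\;g^{-1}x\in Kv,\;\;X/4\leq|g_\infty^{-1}x|\leq X\}\,,\\
\B(z)&=\{y\in\GG(\QQ)w\;:\;g^{-1}y\in Kw,\;\;|g_\infty^{-1}y|\leq Y\}\,.
\end{align*}
We write $x\sim y$ if $x\in\A(z)$, $y\in\B(z)$ and $\ps{x,y}=N$. The lower bound on $|g_\infty^{-1}x|$ is then a consequence of the other conditions.

Every pair $(x,y)\in Gv\times Gw$ with $\ps{x,y}=N$ is in the $G$-orbit of
$$
(x_1,y_1)=\Big(\frac X2\,e_-+\frac{q(v)}X\,e_+\,,\;\frac Y2\,e_+\Big)\,.
$$
The set of $g_\infty$ with $|g_\infty^{-1}x_1|\leq X$ and $|g_\infty^{-1}y_1|\leq Y$ contains a fixed neighbourhood of $1$, and lies in the compact set defined by $|g_\infty^{-1}e_\pm|\leq 3$. Its volume $\upsilon$ therefore satisfies $\upsilon\asymp 1$. By unfolding, for every bounded measurable $\Phi$ on $\Y$,
\begin{equation}\label{eq:unfold}
\int_\X\;\sum_{x\sim y}\Phi(x,y,g)\;dz=\upsilon\int_\Y\Phi\,.
\end{equation}
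The same unfolding bounds by $\bigO(\R(T))$ the integral over $\X$ of the number of triples or quadruples in $gL$ which contain a pair $x\sim y$ and have a given nondegenerate Gram matrix. Here $T$ is the lattice that they span, or any fixed sublattice of finite index.

The sets $\GG(\QQ)v\cap Kv$ and $\GG(\QQ)w\cap Kw$ are finite unions of $\Gac$-orbits, by the finiteness of class numbers. Since $\{y\in Gw:|y|\leq Y\}$ has invariant volume $\bigO(Y^{n-1})$, unfolding also gives
\begin{equation}\label{eq:meanB}
\int_\X\card\B(z)\,dz\ll Y^{n-1}\ll N^{n-2}/P\,.
\end{equation}

\begin{prop}\label{prop:bil}
Let $\omega$ range over a finite probability space. Let $f_\omega(x,g)$ and $f'_\omega(y,z)$ be $\GG(\QQ)$-invariant measurable functions bounded by $1$, and let
$$
\E=X^{-2(n-1)}\int_\X\;\sum_{x,x'\in\A(z)}\big|\,\EE_\omega\,f_\omega(x,g)\ov{f_\omega(x',g)}\,\big|^2\;dz\,.
$$
Then
$$
\Big|\,\EE_\omega\int_\X\;\sum_{x\sim y}f_\omega(x,g)f'_\omega(y,z)\;dz\Big|\ll N^{n-2+\epsilon}\big(P^{-1/4}+P^{17/2}\,\E^{1/4}\big)\,.
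$$
\end{prop}

\dem Let $r(x,x')$ be the number of $y$ with $x\sim y$ and $x'\sim y$. By the Cauchy-Schwarz inequality and Equation \eqref{eq:meanB}, the square of the left hand side is $\bigO(N^{n-2}P^{-1}\Sigma)$, where
$$
\Sigma=\int_\X\;\sum_{x,x'}r(x,x')\;\big|\,\EE_\omega\,f_\omega(x,g)\ov{f_\omega(x',g)}\,\big|\;dz\,.
$$
It suffices to prove that
\begin{equation}\label{eq:Sigma}
\Sigma\ll N^{n-2+\epsilon}\,(P^{1/2}+P^{18}\E^{1/2})\,.
\end{equation}
The terms $x=x'$ contribute $\bigO(N^{n-2+\epsilon})$, by Equation \eqref{eq:volY}.

\smallskip\noindent{\it Triples.} Assume that $x\neq x'$ and $x,x'\sim y$. Let $u=x-x'$, $m=x+x'$, $a=q(u)$ and $\alpha=4q(v)$. The vector $u$ is orthogonal to $m$ and to the isotropic vector $y$. It is not proportional to $y$, since $\ps{m,y}=2N$. Hence $0<a\leq 4X^2$. The Gram matrix of $(u,m,y)$ is
$$
(a)\oplus\begin{pmatrix}\alpha-a&2N\\2N&0\end{pmatrix}.
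$$
By Equation \eqref{eq:siegel} and Lemma \ref{lem:ov}, the integral of the number of triples with a given value of $a$ is
\begin{equation}\label{eq:triples}
\bigO\big(N^\epsilon\,(XN)^{n-3}\gcd(a,\alpha,2N)^{1/2}\big)\,.
\end{equation}
Summing over $a$ gives $\bigO(PN^{n-2+\epsilon})$.

Call $a$, or the pair $(x,x')$, {\it regular} if $a\neq\alpha$ and if the largest divisors of $a$ and of $a-\alpha$ composed of primes dividing $2N$ are both at most $P$. There are $\bigO(N^\epsilon)$ integers $d\leq N^2$ composed of such primes, and each divides $a$ or $a-\alpha$ for $\bigO(X^2/d)$ values $a\neq\alpha$. The gcd in Equation \eqref{eq:triples} is bounded if $\alpha\neq 0$, and is at most the above divisor of $a$ if $\alpha=0$. The sum of its square root over the irregular values of $a$ is thus $\bigO(N^\epsilon X^2P^{-1/2})$. Hence the irregular pairs contribute $\bigO(P^{1/2}N^{n-2+\epsilon})$ to $\Sigma$.

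\smallskip\noindent{\it Quadruples.} We claim that
\begin{equation}\label{eq:linnik}
\int_\X\;\sum_{(x,x')\text{ regular}}r(x,x')^2\;dz\ll P^{34}N^{2n-6+\epsilon}\,.
\end{equation}
Since $X^{n-1}=PN$, this claim and the Cauchy-Schwarz inequality imply Equation \eqref{eq:Sigma}.

Let $y,y'$ be two common neighbours of a regular pair $(x,x')$. Let $u'=y-y'$, $m'=y+y'$ and $b=q(u')$. The Gram matrix of $(u,u',m,m')$ is
$$
T=[a,b]\oplus\begin{pmatrix}\alpha-a&4N\\4N&-b\end{pmatrix},
$$
and $\det T=-ab\Delta$, with $\Delta=16N^2+b(\alpha-a)$. If $y\neq y'$, then $y,y'$ are nonproportional vectors in the same half of the light cone, so that $0<b\leq 4Y^2$. If moreover $\Delta=0$, then $m$ is proportional to the negative vector $m'$, and $y'$ is determined by $(x,x',y)$. The quadruples with $y=y'$ or $\Delta=0$ thus contribute $\bigO(PN^{n-2+\epsilon})$. This is acceptable since $n\geq 4$.

For the other quadruples, we bound $\Ov_0(T_\ell)$. First let $\ell\nmid 2N$. If $\ell$ divides $b(\alpha-a)$, then $m,m'$ span a unimodular lattice, with complement $[a,b]$. Otherwise $u',m$ span a unimodular lattice, with complement $[a,\Delta]$ up to units, and $\gcd(a,\Delta)=\gcd(a,16N^2+\alpha b)$.

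Now let $\ell\mid 2N$ and $D=|a(\alpha-a)|_\ell^{-1}$. The vectors $u,m,u'$ and $(\alpha-a)m'-4Nm$ span a sublattice $T_1\oplus T_2$ of $T_\ell$, where
$$
T_1=[a,\alpha-a]\,,\qquad T_2=[b,-(\alpha-a)\Delta]\,.
$$
An integral lattice $T'\supset T_\ell$ projects into the dual of $T_1$. Hence it contains, with index at most $D$, a lattice $T_1\oplus T_2'$ where $T_2'\supset T_2$ is integral. A lattice of rank $4$ over $\ZZ_\ell$ has at most $D^{16}$ overlattices of index at most $D$. Thus $\Ov_0(T_\ell)\leq D^{16}\Ov_0(T_2)$, and the content of $T_2$ divides $D\gcd(b,16N^2)$.

The product of the numbers $D$ over $\ell\mid 2N$ is at most $P^2$. With $a'$ the largest divisor of $a$ prime to $2N$, Lemma \ref{lem:ov} gives
$$
\Ov_0(T)\ll N^\epsilon P^{34}\gcd(b,16aN^2)^{1/2}\gcd(a',16N^2+\alpha b)^{1/2}\,.
$$
Each of these two gcd's has sum $\bigO(N^\epsilon Y^2)$ over $1\leq b\leq 4Y^2$. For the second one, this holds since a divisor of $a'$ is at most $4Y^2$, and divides $16N^2+\alpha b$ for at most one residue class of $b$. As $|\det T|\ll N^4$, Equation \eqref{eq:siegel} gives
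$$
\sum_{a,b}\R(T)\ll N^{2(n-4)+\epsilon}P^{34}X^2Y^2\,,
$$
which proves Equation \eqref{eq:linnik}. \cqfd

\section{Common perpendiculars of a given length}\label{sect:proof}

In this section, we prove Theorem \ref{theo:main}.

\medskip\noindent{\bf Step 1: Reduction to a mobile representation.}
A left $\GG_v(\QQ)$-invariant function $F$ on $\wh G$ defines a $\GG(\QQ)$-invariant function on $\GG(\QQ)v\times\wh G$, by $F(x,g)=F(\delta g)$ where $\delta\in\GG(\QQ)$ and $\delta x=v$. Let
$$
S(F)=\sum_{x\in\GG(\QQ)v\,:\;\ps{x,w}=N}F(x,1)\,\psi(o(x))\,.
$$
If $F^\Ga$ is the characteristic function of $\GG_v(\QQ)\wh\Ga$, then $S(F^\Ga)$ is the left hand side in Theorem \ref{theo:main}. The average of the right $C_0$-translates of $F^\Ga$ is also its average under $\wh\Ga C_0$. It is $[\Gam_v:\Ga_v]/[\Gam:\Ga]$ times the characteristic function of $\GG_v(\QQ)\wh\Ga C_0$, and gives the main term. The difference between $F^\Ga$ and this average is the sum of the finitely many mobile isotypic components of $F^\Ga$ under $C$.

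Let $F$ be one of these components, of type $\tau$. We have to prove that $S(F)\ll N^{n-2-\kappa}$. The function $F$ is bounded, and $F(x,g)=0$ unless $g^{-1}x\in Kv$. Let $W\subset\wh\Ga$ be an open normal subgroup of $\wh\Ga C$. Then $F$ is right $W$-invariant. Define
$$
\Psi(x,y,g)=\sum_{\delta\in\GG(\QQ)\,:\;\delta y=w,\;\delta g\in W}\psi(o(\delta x))\,.
$$
The indices $\delta$ form at most one coset of $W\cap\GG_w(\QQ)$, which is a discrete group of isometries of $\partial D_w$. Hence the number of nonzero terms is bounded. The function $\Psi$ is $\GG(\QQ)$-invariant and right $W$-invariant, and vanishes unless $g^{-1}y\in Kw$. By unfolding,
$$
\int_\Y F\,\Psi=\Vol(W)\,S(F)\,.
$$

\medskip\noindent{\bf Step 2: Hecke translates.}
Fix a good prime $p$ such that both $K$ and $\pi(W)$ are the product of the stabiliser $K_p$ of $L_p$ in $G_p$ by a group away from $p$. For every coset in $G_p/K_p$, choose a lift in $\wh G$ of one of its elements. For $h\in G_p$, let $F_h$ and $\Psi_h$ be the right translates of $F$ and $\Psi$ by the lift chosen for $hK_p$. Since $\pi(W)\supset K_p$, they are also the translates of $F$ and $\Psi$ by a common lift of $h$ itself. The function $F_h$ is isotypic of type $h\tau$.

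Let $M$ be a power of $p$. For an Eichler pair $E$, let
$$
\Phi_E=\EE_t\;F_{h_E(t)}\,\Psi_{h_E(t)}\,,
$$
where $t$ is uniformly distributed in $M^{-1}\ZZ_p/\ZZ_p$. By Equation \eqref{eq:eichler}, the cosets $h_E(t)K_p$ depend only on $E$ modulo $M^4$. There are hence at most $M^c$ functions $\Phi_E$, where $c=8(n+1)$.

We disintegrate the measure of $\Y$ along the map $(x,y,g)\mapsto(g_p^{-1}x,g_p^{-1}y)$. Let $(x_0,y_0)$ be a value of this map. For a fixed $(x,y)$ with stabiliser $\mathbf H$, the elements $g\in\wh G$ with $g_p^{-1}(x,y)=(x_0,y_0)$ form at most one coset of the group $\{g:g_p\in\mathbf H(\QQ_p)\}$. This group is unimodular, and the measure on the fibre is induced by its Haar measure. Therefore the fibre of $(x_0,y_0)$ and its measure are invariant under right translation by any lift of an element of $G_p$ fixing $x_0$ and $y_0$.

The space $\{x_0,y_0\}^\perp$ is isometric to $y_0^\perp/\QQ_py_0$. The latter has dimension $n-1\geq 3$ and contains a self-dual lattice, hence is isotropic. There is thus an Eichler pair $E$ orthogonal to $x_0$ and $y_0$, whether or not $p$ divides $N$. The elements $h_E(t)$ fix $x_0$ and $y_0$, so that $F\Psi$ and $\Phi_E$ have the same integral on this fibre. It follows that
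$$
|S(F)|\ll\int_\Y\max_E|\Phi_E|\,.
$$
By H\"older's inequality and Equation \eqref{eq:volY}, for every fixed integer $k\geq 1$,
\begin{equation}\label{eq:holder}
\Big(\frac{|S(F)|}{N^{n-2}}\Big)^{2k}\ll N^{\epsilon}\,M^c\;\max_E\;\frac1{N^{n-2}}\int_\Y|\Phi_E|^{2k}\,.
\end{equation}
The exponent $c$ does not depend on $k$.

\medskip\noindent{\bf Step 3: Separation of the variables.}
Let $\operatorname{pr}:\HH^n_\RR\to\partial D_w$ be the projection along the geodesic lines ending at the centre of $D_w$. For $z=(g_\infty,g)$, define $\Psi'(y,z)$ by the same formula as $\Psi(x,y,g)$, with $\operatorname{pr}(\delta g_\infty z_*)$ in place of $o(\delta x)$, and define its translates $\Psi'_h$ as above.

If $x\sim y$, then by the discussion preceding Equation \eqref{eq:unfold}, the point $g_\infty z_*$ is at bounded distance from the geodesic line defined by the plane spanned by $x$ and $y$, and at distance $\ln Y+\bigO(1)$ from $D_y$. Since $\psi$ is Lipschitz, we get $\Psi_h(x,y,g)=\Psi'_h(y,z)+\bigO(1/Y)$, uniformly in $h$.

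Fix $E$. For $\omega=(t_1,\dots,t_{2k})\in(M^{-1}\ZZ_p/\ZZ_p)^{2k}$, let
$$
f_\omega=\mathbf 1_{Kv}(g^{-1}x)\prod_{s=1}^kF_{h_E(t_s)}\ov{F_{h_E(t_{k+s})}}\,,\qquad
f'_\omega=\prod_{s=1}^k\Psi'_{h_E(t_s)}\ov{\Psi'_{h_E(t_{k+s})}}\,.
$$
These functions are bounded independently of $N$, $M$ and $E$. Equation \eqref{eq:unfold} and Proposition \ref{prop:bil} give
\begin{equation}\label{eq:moment}
\int_\Y|\Phi_E|^{2k}\ll N^{n-2+\epsilon}\big(Y^{-1}+P^{-1/4}+P^{17/2}\E^{1/4}\big)\,.
\end{equation}

\medskip\noindent{\bf Step 4: Orthogonality of the products.}
We prove that there exists $\theta>0$, depending only on $\tau$, $p$ and $k$, such that
\begin{equation}\label{eq:energy}
\E\ll M^{-2k}+X^{-2\theta}\,.
\end{equation}

Let $\phi_0$ be the characteristic function of $Qv$. Let $B$ be the set of elements of $G$ which move $z_*$ by at most $\ln X+c_0$, so that $\Vol(B)\ll X^{n-1}$. If the constant $c_0$ is large enough, then the function $\phi(x)=\int_B\phi_0(\beta^{-1}x)\,d\beta$ is at least $\Vol(Q)$ on $\{x\in Gv:X/4\leq|x|\leq X\}$. By positivity, we may insert the weights $\phi(g_\infty^{-1}x)\phi(g_\infty^{-1}x')$ in the definition of $\E$ and extend the sum to all $x,x'$. Expanding the square, we get
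$$
\E\ll X^{-2(n-1)}\;\EE_{\omega,\omega'}\Big\|\int_B\beta\,\Theta_{\omega,\omega'}\;d\beta\Big\|_{L^2(\X)}^2\,,
$$
where $\beta$ acts by right translation and
$$
\Theta_{\omega,\omega'}(z)=\sum_{x\in\GG(\QQ)v}\phi_0(g_\infty^{-1}x)\,f_\omega(x,g)\ov{f_{\omega'}(x,g)}\,.
$$

The functions $\Theta_{\omega,\omega'}$ are bounded in $L^2(\X)$. Indeed, they are dominated by the number of points, horospheres or hyperplanes, in finitely many $\Gac$-orbits, which pass at bounded distance from a given point. This number is bounded in the first two cases. In the third case, it is $\bigO(e^t)$ at depth $t$ in a cusp, where the volume element is $\bigO(e^{-(n-1)t})\,dt$, and $n-1>2$.

The pair $(\omega,\omega')$ consists of $4k$ parameters $t_s$. The irreducible constituents of the $C$-module generated by $\Theta_{\omega,\omega'}$ occur in $\bigotimes_{s=1}^{4k}h_E(t_s)\tau_s$, where each $\tau_s$ is $\tau$ or $\ov\tau$, hence is mobile. Let $R,\lambda_0$ satisfy Proposition \ref{prop:gap} for all orderings of these $4k$ representations.

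Assume that one of the $t_s$ is at distance at least $R$ from all the others. Then $\Theta_{\omega,\omega'}$ belongs to a sum of copies of spaces $\Hc_\sigma$ with $\lambda(\sigma)\geq\lambda_0$. The spherical representations of $G$ weakly contained in such a sum stay away from the trivial one. By the decay of their spherical functions, the operator $\int_B\beta\,d\beta$ has norm $\bigO(X^{n-1-\theta})$ on this sum, for some $\theta>0$ depending only on $\lambda_0$ and $n$.

Otherwise, the $4k$ parameters lie in at most $2k$ balls of radius $R$, which happens with probability $\bigO(M^{-2k})$. We then use the trivial bound $\Vol(B)$ for the norm. This proves Equation \eqref{eq:energy}.

\medskip\noindent{\bf Step 5: Choice of the parameters.}
Take $k=70(c+1)$, which determines $\theta$, and $P=M^{4(c+1)}$. Let $M$ be the largest power of $p$ which is at most $N^\eta$, where $\eta>0$ is small enough that $P\leq N^{1/4}$ and $X^{-2\theta}\leq M^{-2k}$. Then
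$$
Y^{-1}\leq P^{-1/4}=M^{-c-1}\qquad\text{and}\qquad P^{17/2}\E^{1/4}\ll M^{34(c+1)-k/2}=M^{-c-1}\,.
$$
Equations \eqref{eq:holder} and \eqref{eq:moment} give $S(F)\ll N^{n-2+\epsilon}M^{-1/(2k)}$. Since $M\gg N^\eta$, Theorem \ref{theo:main} follows. \cqfd

\section{Arithmetic applications}\label{sect:appli}

\subsection{The local-global principle}

\noindent{\bf Proof of Corollary \ref{coro:locglob}.} We first show that
\begin{equation}\label{eq:orbit}
\Gam v=V\cap Kv\,.
\end{equation}
The group $\GG_v=\Spin(v^\perp)$ has signature $(n-1,1)$, hence satisfies strong approximation. The closure of $\GG_v(\QQ)$ in $\wt G$ is therefore either the whole preimage $\wt G_v$ of $\GG_v(\Af)$, or the image of a splitting over $\GG_v(\Af)$. Choose a good prime $p$ at which $v^\perp$ has Witt index at least $2$. Then $\GG_v(\QQ_p)$ contains the group $\SL_2(\QQ_p)$ of a long root. By fact (c) and Lemma \ref{lem:mobile}, there is no such splitting.

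Let $x\in V\cap Kv$. By Witt's theorem, and since the spinor norm of the indefinite space $v^\perp$ is onto, we have $x=\delta v$ with $\delta\in\GG(\QQ)$. Let $\wt K$ be the image of $\wh\Ga$ in $\wt G$. The open subset $\delta^{-1}\wt K\cap\wt G_v$ of $\wt G_v$ is nonempty, hence contains some $\delta'\in\GG_v(\QQ)$. Then $\delta\delta'\in\Gam$ and $x=\delta\delta'v$, which proves Equation \eqref{eq:orbit}.

Apply Theorem \ref{theo:main} to a function $\psi$ whose $\Lambda$-translates have sum $1$. It remains to count, modulo $\Lambda$, the vectors $x\in V\cap Kv$ with $\ps{x,w}=N$. Let $w^*\in V$ be isotropic with $\ps{w,w^*}=1$, and let $V_0=\{w,w^*\}^\perp$. The vectors with $q(x)=q(v)$ and $\ps{x,w}=s\neq 0$ are
$$
x(s,b)=s\,w^*+b+\frac{q(v)-q(b)}{2s}\,w\,,\qquad b\in V_0\,.
$$
The group $\Lambda$ identifies with a lattice in $V_0$, acting by $b\mapsto b+s\lambda$. The set $B_N$ of $b\in V_0\otimes\Af$ with $x(N,b)\in Kv$ is compact and open. The number of its rational points modulo $N\Lambda$ is a positive constant times $N^{n-1}\Vol(B_N)$. On the other hand, the invariant volume form on the quadric $q(x)=q(v)$ is $s^{-1}ds\,db$. Hence $\mathfrak S(N)$ is a positive constant times $N\Vol(B_N)$. This proves the asymptotic formula.

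Finally, the map $x\mapsto\ps{x,w}$ is a submersion on this quadric, since $x$ is never proportional to $w$. Hence the part of $\mathfrak S(N)$ coming from a fixed large finite set of primes is a locally constant function of $N$ on a compact set, and it is positive when $N$ is admissible. At any other prime $\ell$, counting points modulo $\ell$ gives a factor $1+\bigO(\ell^{-2})$ if $\ell\nmid N$, and $1+\bigO(\ell^{-1})$ if $\ell\mid N$. Thus $\mathfrak S(N)\gg N^{-\epsilon}$ for admissible $N$, and the last claim follows. \cqfd

\subsection{Binary Hamiltonian forms}

\noindent{\bf Proof of Corollary \ref{coro:ham}.} Let $L$ be the lattice of the binary Hamiltonian forms that are integral over $\OOO$, and let $V=L\otimes\QQ$, endowed with
$$
q(f)=2\big({\tt N}(b(f))-a(f)c(f)\big)\,.
$$
This form has signature $(5,1)$, and the action by precomposition identifies $\SL_2(\OOO\otimes\QQ)$ with $\GG(\QQ)$. The form $w:(\xi,\eta)\mapsto-{\tt N}(\eta)$ is isotropic, and $\ps{f,w}=a(f)=f(1,0)$. In the upper halfspace model $\HH\times\,]0,+\infty[$ of $\HH^5_\RR$, the horoball $D_w$ is centred at $\infty$, and the first coordinate of $o(f)$ is $-b(f)/a(f)$, see \cite[\S 5]{PP14}. The result follows from Theorem \ref{theo:main} and Corollary \ref{coro:locglob} with $v=f$. \cqfd

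\subsection{A reciprocity law in dimension $4$}

\noindent{\bf Proof of Theorem \ref{theo:bias}.} Let $V=\QQ v_0\oplus\QQ^3\oplus\QQ w$ with $q(sv_0+b+cw)=2sc+|b|^2$, and let $L=\ZZ^5$. Let $\UU$ be the unipotent radical of $\GG_w$, and let $\mathsf s:\GG(\QQ)\to\wt G$ be the natural map.

The cover $\wt G$ is obtained by the quadratic Hilbert symbols from the canonical central extension of $\GG$ by $K_2$. The restriction of this extension to a simply connected simple subgroup is the canonical extension of that subgroup multiplied by the Dynkin index \cite{Del96,BD01}. The index of $\Spin(3)$ in $\Spin(5)$ is $2$. Hence $\wt G$ splits over the adelic points of $\Spin(3)$, compatibly with $\mathsf s$. It also splits uniquely over the adelic and rational points of unipotent groups. We obtain continuous splittings $\sigma$ over $\GG_{v_0}(\Af)$ and $\sigma'$ over $\UU(\Af)$, which agree with $\mathsf s$ on rational points.

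Choose a compact open subgroup $K=\prod_\ell K_\ell$ of $\GG(\Af)$ and a splitting $\iota$ over $K$ which agrees with $\sigma$ and $\sigma'$ on their common domains. We may assume that $K_\ell$ is the stabiliser of $L_\ell$ outside a finite set $S$ of primes containing $2$ and $3$, and that $K_\ell$ has an Iwahori factorisation with respect to the lines $\QQ w$ and $\QQ v_0$ for $\ell\in S$. Let
$$
\Ga=\{\gamma\in\GG(\QQ)\cap K\;:\;\mathsf s(\gamma)=\iota(\gamma)\}\,.
$$
Since $\mathsf s$ has dense image, $\Gac=\GG(\QQ)\cap K$ and $[\Gac:\Ga]=2$. Both groups have the same translation lattice $\Lambda=\UU(\QQ)\cap K$.

For $x\in\GG(\QQ)v_0\cap Kv_0$, write $x=\delta v_0=kv_0$ with $\delta\in\GG(\QQ)$ and $k\in K$, and define
$$
\varepsilon(x)=\iota(k)^{-1}\,\mathsf s(\delta)\,\sigma(k^{-1}\delta)^{-1}\in\{\pm 1\}\,.
$$
This sign does not depend on the choices. It is $\Ga$-invariant, and is reversed by the elements of $\Gac-\Ga$.

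Let $p\notin S$ be a prime and $N=p^4$. Let $t_0\in\GG(\QQ)$ be the natural lift of the isometry which multiplies $v_0$ by $p^2$, multiplies $w$ by $p^{-2}$ and fixes $\QQ^3$, and let $t=t_0^2$. We assume that $p$ is close enough to $1$ at the primes in $S$, so that $t_0\in K_\ell$ for all $\ell\neq p$. Consider the vectors
$$
x=Nv_0+b+cw\in V\cap Kv_0\,.
$$
Each is equal to $utv_0$ for a unique $u\in\UU(\QQ)$, and for $\ell\neq p$, the condition $x\in K_\ell v_0$ is equivalent to $u\in K_\ell$. We may thus compute $\varepsilon(x)$ with $\delta=ut$ and $k_\ell=ut$ for $\ell\neq p$. The two lifts of an element to a double cover have the same square. Denoting by $\wt t$ the square of a lift of $t_0\in G_p$, and viewing $u$ and $t$ in $G_p$, we therefore get
$$
\varepsilon(x)=\iota(k_p)^{-1}\,\sigma'(u)\;\wt t\;\sigma(k_p^{-1}ut)^{-1}\,.
$$

The right hand side makes sense for every $x\in K_pv_0$ with $\ps{x,w}=N$, and is invariant under $\UU(\ZZ_p)$. It is also invariant under $\operatorname{SO}_3(\ZZ_p)$. Indeed, conjugation by an element of this group lifts to the unique nontrivial double cover of $G_p$. The lift fixes $\wt t$, and preserves the splittings over the groups $K_p$, $\GG_{v_0}(\QQ_p)$ and $\UU(\QQ_p)$, since they have no character of order $2$.

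If $b$ is primitive at $p$, then by Hensel's lemma it becomes isotropic after a translation in $\UU(\ZZ_p)$. The group $\operatorname{SO}_3(\ZZ_p)$ is transitive on the primitive isotropic vectors of $\ZZ_p^3$. Hence $\varepsilon$ takes a single value $\varepsilon_p$ on the vectors $x$ for which $b$ is primitive at $p$.

Modulo $\Lambda$, the vector $x$ is determined by $b$ modulo $p^4$, which satisfies $|b|^2\equiv 0\bmod p^4$. This congruence has $(p^2-1)p^6$ primitive solutions, all of which occur, and $\bigO(p^7)$ other solutions. The set $\GG(\QQ)v_0\cap Kv_0$ is a finite union of $\Gac$-orbits. We may hence find one of these orbits and infinitely many $p$, all with the same sign $\varepsilon_p$, such that this orbit accounts for $\gg p^8$ of the primitive solutions. Choose $v$ in this orbit with $\varepsilon(v)=-\varepsilon_p$. Then $r_{\Gac,v}(p^4)\gg p^8$ and $r_{\Ga,v}(p^4)\ll p^7$. \cqfd

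\end{document}
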